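\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\spn}{\mathrm{span}}

\begin{document}
\title{Neutralizing Aligned Shears\\ and the Number of Passes Needed to Program\\ a Fixed Gaussian Coupler}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fixed generic coupler of $N$ bosonic modes can be turned into any Gaussian unitary on $\ell$ of the modes by using it repeatedly, with single-mode Gaussian operations between the passes. The best known construction, due to Zhang, Chowdhury and Jiang, takes $4^{\ell}$ passes. We show that $2\ell+5$ passes suffice whenever all minors of the coupler are nonzero, and that $8\ell$ passes suffice whenever all its $2\times2$ blocks are nonzero. The synthesis is exact, works for every target, and uses finite squeezing and no ancillas or measurements. Since every coupler needs at least $(2N-2)/3$ passes for almost every $N$-mode target, the cost of programming a generic coupler is $\Theta(N)$. We also show that every coupler that is universal at all is universal with $O(N^3)$ passes. The scheme aligns pairs of strong single-mode shears so that they almost cancel. Each pair leaves a finite remainder, which performs one step of Gaussian elimination.
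\end{abstract}

\section{Introduction}
In a hybrid quantum system, such as a device that joins microwave, mechanical and optical modes, it is much easier to act on one mode than to make two chosen modes interact in a chosen way. What the hardware usually offers is one fixed linear process that couples the modes of interest to each other and to unwanted ones. A signal can be sent through this coupler several times, with phase shifts and squeezing applied to the individual modes in between. Each pass costs time and adds loss, so the basic question is how many passes are needed to obtain a desired operation.

\subsection*{\it Interference in Place of Beam Splitters}
Lau and Clerk \cite{LC} showed that destructive interference between passes turns an imperfect two-mode transducer into a perfect one, using at most six passes. Fong, Poon and Lau \cite{FPL} studied the smallest number of passes for two-mode interfaces. Zhang, Chowdhury and Jiang treated any number of modes. For a generic coupler they decouple one mode with four passes and swap two modes with sixteen \cite{ZCJ1}, and they realize any Gaussian unitary on $\ell$ modes with $4^\ell$ passes \cite{ZCJ2}.

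\subsection*{\it The Exponential Overhead}
The construction of \cite{ZCJ1,ZCJ2} is recursive. It places a local layer between two copies of the circuit built so far. This isolates one more quadrature and doubles the number of passes. The doubling is needed because a bare pass would couple the isolated quadratures again. On the other hand, an $N$-mode target has $N(2N+1)$ parameters and a local layer has $3N$, so counting asks for only about $2N/3$ passes. To our knowledge, no bound below exponential was known for a generic coupler.

Linear bounds are known for special mixers. For even $N$, for example, $6N$ Fourier transforms and $6N+1$ phase masks give every passive unitary \cite{LLM}. Such factorizations depend on identities of the particular mixer. Here the coupler has no structure, and its inverse is not available. The counting argument cannot simply be reversed either: the unknowns are real, and a real polynomial system may have no solution even when it has more unknowns than equations.

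\subsection*{\it Contribution}
We close the gap up to a constant factor.
\begin{itemize}
\item If all minors of the coupler are nonzero, then $2\ell+5$ passes realize every prescribed action on $\ell$ modes (Theorem~\ref{th:generic}). The hypothesis holds for almost every coupler and for almost every passive coupler.
\item If every mode is coupled to every mode, then $8\ell$ passes suffice (Theorem~\ref{th:dense}). Every universal coupler is universal with $O(N^3)$ passes (Corollary~\ref{cor}).
\item No coupler can realize all prescribed actions on $\ell$ modes with fewer than $2\ell/3-1$ passes (Theorem~\ref{th:converse}).
\end{itemize}
For $\ell=N$ and almost every coupler, the optimum therefore lies between $(2N-2)/3$ and $2N+4$.

Our scheme makes no attempt to keep a quadrature isolated from one pass to the next. We fix a generic reference circuit and insert pairs of strong shears into it. The two shears of a pair are aligned so that they cancel. A very small misalignment then has a finite, programmable effect, while the reference circuit hardly changes. The pairs can therefore be programmed almost independently, and their costs add.

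Several ingredients come from earlier work. Choosing a local layer to carry one given vector to another, so that a quadrature is routed through two passes, is the basic step of \cite{ZCJ1,ZCJ2}. Non-generic couplers are discussed there too, and our contribution for them is the bound on the number of passes. Elimination by symplectic transvections is classical \cite{Artin}. Aligning two contributions so that they cancel is the principle of aligned interference neutralization in wireless networks \cite{Gou}. Finding real solutions by linearizing near a degenerate point is familiar from pole placement by output feedback \cite{RSW}.

Section~2 gives the model. Section~3 explains the scheme on a single pair of shears and then chains such pairs. Section~4 treats generic couplers, Section~5 treats arbitrary couplers, and Section~6 proves the lower bounds. Section~7 concludes.

\section{System model}
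There are $N\ge2$ modes. Phase space is $V=\R^{2N}=V_1\oplus\dots\oplus V_N$, where $V_j$ is the plane of mode $j$, with the standard symplectic form $\omega$. We write $E^\perp$ for the $\omega$-orthogonal complement of $E$. Up to displacements, which are single-mode operations, and a global phase, a Gaussian unitary is a matrix in $\Sp=\Sp(2N,\R)$ \cite{Weed}. A \emph{local layer} is a block diagonal matrix in $\mathcal L=\mathrm{SL}(2,\R)^N$. Given a coupler $S\in\Sp$, a \emph{circuit with $k$ passes} is a product
\begin{equation}
W=L_kSL_{k-1}S\cdots L_1SL_0,\qquad L_0,\dots,L_k\in\mathcal L .
\end{equation}

Fix $\ell\le N$ of the modes and put $m=2\ell$. Let $X$ be the $2N\times m$ matrix whose columns are the coordinate vectors of these modes. A circuit $W$ \emph{realizes} a target $G\in\Sp$ on these modes if
\begin{equation}
WX=GX .
\end{equation}
For $\ell=N$ this says that $W=G$. If $G=G'\oplus I$ acts only on the chosen modes, it says that $W=G'\oplus G''$ for some $G''$, because a symplectic map that preserves a subspace also preserves its complement. Thus $W$ applies $G'$ and decouples the chosen modes from the others. This is the task of \cite{ZCJ2}. We denote by $k^*(S,\ell)$ the least $k$ such that every $G\in\Sp$ is realized with at most $k$ passes.

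Let $S_{ij}:V_j\to V_i$ be the $2\times2$ blocks of $S$. We call $S$ \emph{dense} if all blocks are nonzero, and \emph{superregular} if all minors of $S$ are nonzero. Since $S$ is symplectic, $(S^{-1})_{ij}$ is the adjugate of $S_{ji}$. Hence $S^{-1}$ is dense if $S$ is dense, and $S^{-1}$ has invertible blocks if $S$ does.

We write $(v)_j\in V_j\subset V$ for the component of $v$ in mode $j$, and call $v$ \emph{full} if all its components are nonzero. For nonzero $x\in\R^2$, let $R(x)\in\mathrm{SL}(2,\R)$ have the columns $x$ and $(-x_2,x_1)^T/|x|^2$. For full vectors $p,r$, the local layer
\begin{equation}\label{eq:Lambda}
\Lambda(r,p)=\bigoplus_{j=1}^N R((r)_j)\,R((p)_j)^{-1}
\end{equation}
maps $p$ to $r$ and depends smoothly on them.

Finally, the \emph{shear} (symplectic transvection) along $v$ of strength $\alpha\in\R$ is
\[
T_v(\alpha)x=x+\alpha\,\omega(v,x)\,v .
\]
It lies in $\Sp$, and it is a local layer if $v$ lies in a single mode. We have $gT_v(\alpha)=T_{gv}(\alpha)g$ for $g\in\Sp$. Shears along $u$ and $v$ commute if $\omega(u,v)=0$.

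\section{Proposed scheme}
We begin with two passes and one pair of shears.

\subsection{A single cell}
Take single-mode vectors $a,b$ such that $p=Sa$ and $r=S^{-1}b$ are full. Shear along $a$ before the first pass and along $b$ after the second. With a local layer $L$ in the middle, we obtain
\begin{equation}\label{eq:cell}
T_b(\beta)\,S\,L\,S\,T_a(\alpha)=S\,\big[\,T_r(\beta)\,L\,T_p(\alpha)\,\big]\,S .
\end{equation}
We call the bracket a \emph{cell}. It equals $L\,T_{L^{-1}r}(\beta)\,T_p(\alpha)$. If $L=\Lambda(r,p)$, the two shears are aligned, and $\beta=-\alpha$ cancels them whatever their strength. By changing $L$ slightly, we can tilt the second direction $L^{-1}r$ slightly away from $p$ in any way we like.

\subsection{What remains after cancellation}
A tilt of order $s$ between shears of strength about $1/s$ is enough to move one vector to another.

\begin{lemma}\label{lem:cancel}
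Let $u,y,z\in V$ satisfy $\pi:=\omega(u,y)\ne0$ and $\omega(u,z)=1$. Put
\[
d=(y-z)/\pi,\qquad w=u+sd,\qquad \nu=\omega(w,z)=1+s\,\omega(d,z).
\]
For $s\neq0$ and $\nu\ne0$, the matrix $Q=T_w\big(-\pi/(s\nu)\big)\,T_u(1/s)$ satisfies
\begin{equation}\label{eq:Q}
Qy=z,\qquad Qx=x-\frac{\omega(y-z,x)}{\nu}\,w\quad\text{for all }x\in u^\perp .
\end{equation}
Consequently $Q$ extends to $s=0$ as a smooth $\Sp$-valued function of $(s,u,y,z)$. At $s=0$ it maps each $x\in u^\perp$ into $x+\R u$.
\end{lemma}

\begin{proof}
The first shear maps $y$ to $y+(\pi/s)u=z+(\pi/s)w$. The pairing of $w$ with this vector is $\nu$, so the second shear subtracts $(\pi/s)w$. If $x\in u^\perp$, the first shear fixes $x$, and $\omega(w,x)=s\,\omega(y-z,x)/\pi$. This proves \eqref{eq:Q}. Since $V=\R y\oplus u^\perp$, the formulas \eqref{eq:Q} determine $Q$. They are smooth at $s=0$, where $w=u$ and $\nu=1$, and the limit is symplectic by continuity.
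\end{proof}

The key feature of \eqref{eq:Q} is that $Q$ fixes every vector orthogonal to both $u$ and $y-z$. This will protect the work of earlier cells.

\subsection{Chaining the cells}
A \emph{chain of $m$ cells} is a product
\[
\Phi=A_mC_mA_{m-1}\cdots A_1C_1A_0,\qquad C_t=T_{r_t}(\beta_t)\,L_t\,T_{p_t}(\alpha_t).
\]
The matrices $A_t\in\Sp$ and the full vectors $p_t,r_t$ are fixed. The strengths $\alpha_t,\beta_t$ and the local layers $L_t$ are free. Define
\[
B_1=A_0,\quad B_{t+1}=A_tL_tB_t,\quad B=B_{m+1},\qquad
u_t=B_t^{-1}p_t,\quad w_t=(L_tB_t)^{-1}r_t .
\]
Moving all shears to the right gives
\begin{equation}\label{eq:pull}
\Phi=B\;T_{w_m}(\beta_m)T_{u_m}(\alpha_m)\cdots T_{w_1}(\beta_1)T_{u_1}(\alpha_1).
\end{equation}
The \emph{reference layers} are $L_t=\Lambda(r_t,p_t)$. For these layers we call $B$ the \emph{reference matrix} and $u_1,\dots,u_m$ the \emph{directions} of the chain.

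\begin{proposition}\label{prop}
Let $X'$ and $Z$ be $2N\times m$ matrices with $\omega(X'\xi,X'\eta)=\omega(Z\xi,Z\eta)$ for all $\xi,\eta\in\R^m$. Put $Y=B^{-1}Z$. Suppose that the following hold for the reference layers.
\begin{itemize}
\item[(A)] The functionals $\eta\mapsto\omega(u_t,Y\eta)$, $1\le t\le m$, are linearly independent on $\R^m$.
\end{itemize}
Let $\xi_1,\dots,\xi_m$ be their dual basis, and put $z_c=Y\xi_c$ and $\tilde u_c=u_c+\sum_{b<c}\omega(u_c,u_b)z_b$.
\begin{itemize}
\item[(B)] For each $t\le m$, the only vector $\eta=\sum_{c\le t}\eta_c\xi_c$ that satisfies
\begin{equation}\label{eq:B}
\eta_c+\omega(\tilde u_c,\,X'\eta-Y\eta)=0\qquad(1\le c\le t)
\end{equation}
is $\eta=0$.
\end{itemize}
Then there are local layers $L_t$ and finite strengths $\alpha_t,\beta_t$ with $\Phi X'=Z$.
\end{proposition}

\begin{proof}
For small $\theta=(\theta_1,\dots,\theta_m)\in V^m$ take $L_t=\Lambda(r_t,p_t+\theta_t)$. Then
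\begin{equation}\label{eq:tilt}
w_t=u_t+B_t^{-1}\theta_t .
\end{equation}
The quantities $B_t,u_t,Y$ are smooth in $\theta$. By (A), so are $\xi_c$ and $z_c$ near $\theta=0$, and $\omega(u_b,z_c)=\delta_{bc}$ holds throughout.

\medskip\noindent\emph{Elimination.}
We define matrices $P_t(s,\theta)$ recursively, starting with $P_0=I$. Put
\[
y_t=P_{t-1}X'\xi_t,\qquad \pi_t=\omega(u_t,y_t).
\]
Suppose that $\pi_t\ne0$ at $(s,\theta)=(0,0)$. Near this point, let $d_t$ and $Q_t$ be given by Lemma~\ref{lem:cancel} for $(u_t,y_t,z_t)$, and put $P_t=Q_tP_{t-1}$. These are smooth functions of $(s,\theta)$. We claim that
\begin{equation}\label{eq:inv}
P_tX'\xi_c=z_c\qquad(c\le t).
\end{equation}
For $c=t$ this is $Q_ty_t=z_t$. For $c<t$ we have $\omega(u_t,z_c)=0$. By induction, and because $P_{t-1}$ is symplectic, we also have
\[
\omega(y_t-z_t,z_c)=\omega(X'\xi_t,X'\xi_c)-\omega(Y\xi_t,Y\xi_c)=0 .
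\]
So $Q_t$ fixes $z_c$ by \eqref{eq:Q}, which proves \eqref{eq:inv}.

\medskip\noindent\emph{The pivots are nonzero.}
Work at $(s,\theta)=(0,0)$. Suppose that $\pi_1,\dots,\pi_{t-1}$ are nonzero and $\pi_t=0$. For $c\le t$ let $\phi_c(\eta)=\omega(u_c,P_{c-1}X'\eta)$. By \eqref{eq:inv}, $\phi_c(\xi_b)=0$ for $b<c$, while $\phi_c(\xi_c)=\pi_c$. The matrix $(\phi_c(\xi_b))_{b,c\le t}$ is therefore triangular and singular. Hence some nonzero $\eta=\sum_{c\le t}\eta_c\xi_c$ has $\phi_c(\eta)=0$ for all $c\le t$.

By the last assertion of Lemma~\ref{lem:cancel}, there are scalars $\gamma_b$ with
\[
P_cX'\eta=X'\eta+\sum_{b\le c}\gamma_bu_b\qquad(c<t).
\]
Pair both sides with $z_c=P_cX'\xi_c$. The left side gives $\omega(X'\eta,X'\xi_c)=\omega(Y\eta,z_c)$, and the right side gives $\omega(X'\eta,z_c)+\gamma_c$. Thus $\gamma_c=\omega(z_c,X'\eta-Y\eta)$. Using $\omega(u_c,Y\eta)=\eta_c$, we get for every $c\le t$
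\[
0=\phi_c(\eta)=\omega(u_c,X'\eta)+\sum_{b<c}\gamma_b\,\omega(u_c,u_b)
=\eta_c+\omega(\tilde u_c,X'\eta-Y\eta).
\]
This contradicts (B). So all $m$ steps are defined near $(0,0)$, and $P_mX'=Y$ there.

\medskip\noindent\emph{Matching the tilts.}
Step $t$ requires the second shear to lie along $u_t+sd_t$. By \eqref{eq:tilt}, the chain supplies this direction exactly when
\begin{equation}\label{eq:fix}
\theta_t=s\,B_t(\theta)\,d_t(s,\theta)\qquad(1\le t\le m).
\end{equation}
This is a system $\theta-s\Psi(s,\theta)=0$ with $\Psi$ smooth near $(0,0)$. It holds at $(0,0)$, where its derivative in $\theta$ is the identity. By the implicit function theorem it has a solution $\theta(s)\to0$ for all small $s$.

Fix a small $s\ne0$ and this solution, and take the strengths from Lemma~\ref{lem:cancel}. Then $T_{w_t}(\beta_t)T_{u_t}(\alpha_t)=Q_t$ for every $t$. By \eqref{eq:pull}, $\Phi X'=BP_mX'=BY=Z$.
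\end{proof}

It remains to build short chains that satisfy (A) and (B).

\section{Achievability for generic couplers}

\begin{theorem}\label{th:generic}
If $S$ is superregular, then $k^*(S,\ell)\le2\ell+5$. Moreover, $k^*(S,\ell)\le2\ell+3$ if $2\ell\le N$, and $k^*(S,N)\le2N+4$. Almost every $S\in\Sp$ is superregular, and so is almost every passive coupler $S\in\mathrm U(N)\subset\Sp$.
\end{theorem}

The proof lets neighbouring cells share a pass, so that each cell costs only one. At most three further passes put the chain in general position.

\subsubsection*{Sharing passes}

\begin{lemma}\label{lem:run}
Let all blocks of $S$ be invertible and let $1\le n\le N$. There is a chain of $n$ cells with linearly independent directions that is a circuit with $n+1$ passes for all values of its free parameters.
\end{lemma}

\begin{proof}
We will choose nonzero single-mode vectors $a_0,\dots,a_{n-1}$. For $1\le t<n$ put $b_t=(Sa_t)_1$, and let $b_n$ be any nonzero vector in $V_1$. The vectors $p_t=Sa_{t-1}$ and $r_t=S^{-1}b_t$ are full for $1\le t\le n$. For $1\le t<n$ we have $\omega(Sa_t,b_t)=0$, so the shears along $Sa_t$ and $b_t$ commute. Hence
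\[
T_{b_t}(\beta_t)\,S\,T_{a_t}(\alpha_{t+1})=T_{p_{t+1}}(\alpha_{t+1})\,S\,T_{r_t}(\beta_t).
\]
The left side is a circuit with one pass. So are $T_{p_1}(\alpha_1)S=ST_{a_0}(\alpha_1)$ and $ST_{r_n}(\beta_n)=T_{b_n}(\beta_n)S$. Therefore the chain $SC_nS\cdots SC_1S$ is a circuit with $n+1$ passes.

Choose $a_0$ arbitrarily, so that $u_1=a_0\ne0$. Suppose that $a_0,\dots,a_{t-1}$ have been chosen, with $t<n$. They determine $p_t$, $B_t$ and $u_1,\dots,u_t$ for the reference layers. The $N$ vectors $B_t^{-1}(p_t)_i$, $1\le i\le N$, are independent. As $t<N$, one of them lies outside $\spn(u_1,\dots,u_t)$. For this $i$, take any nonzero $a_t\in V_i$.

We have $\omega(a_t,r_t)=\omega(Sa_t,b_t)=0$, so $a_t$ is parallel to $(r_t)_i$. The reference layer $L_t$ maps $(p_t)_i$ to $(r_t)_i$. Hence
\[
u_{t+1}=(SL_tB_t)^{-1}Sa_t=B_t^{-1}L_t^{-1}a_t
\]
is a nonzero multiple of $B_t^{-1}(p_t)_i$, and $u_1,\dots,u_{t+1}$ are independent.
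\end{proof}

\subsubsection*{Mixing passes}
For $\lambda>0$ define the local layers
\[
\Delta_\lambda=\bigoplus_{j=1}^N\mathrm{diag}(\lambda^{j},\lambda^{-j}),\qquad
\Delta'_\lambda=\bigoplus_{j=1}^N\mathrm{diag}(\lambda^{N+j},\lambda^{-N-j}),
\]
and the one-pass circuit $S_\lambda=(\Delta'_\lambda)^{-1}S\Delta_\lambda$.

\begin{lemma}\label{lem:mix}
Let $S$ be superregular, and let $\mathcal N\subset V\oplus V$ be a subspace of dimension at most $2N$. For all but finitely many $\lambda$, no nonzero $x$ has $(x,S_\lambda x)\in\mathcal N$. In particular, if $E,F\subset V$ are subspaces with $\dim E+\dim F\le2N$, then $S_\lambda E\cap F=0$ for all but finitely many $\lambda$.
\end{lemma}

\begin{proof}
Enlarge $\mathcal N$ to dimension $2N$, and let the columns of the $4N\times2N$ matrix $K$ be a basis of it. The conclusion holds for $\lambda$ if the following determinant is nonzero:
\[
\det\big([\,S\ \ {-I}\,]\,(\Delta_\lambda\oplus\Delta'_\lambda)\,K\big)
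=\sum_{|J|=2N}\det[\,S\ \ {-I}\,]_J\;\det K_J\;\lambda^{\kappa(J)} .
\]
This is the Cauchy--Binet expansion. The set $J$ selects columns of $[\,S\ \ {-I}\,]$ and rows of $K$, and $\kappa(J)$ is the sum of the selected diagonal exponents of $\Delta_\lambda\oplus\Delta'_\lambda$.

These $4N$ exponents are distinct, and a matroid with distinct weights has a unique basis of largest weight. So among the sets $J$ with $\det K_J\neq0$, exactly one maximizes $\kappa(J)$. Up to sign, $\det[\,S\ \ {-I}\,]_J$ is $1$ or a minor of $S$, so it is nonzero. The determinant is thus a nonzero Laurent polynomial in $\lambda$. For the last assertion take $\mathcal N=E\oplus F$.
\end{proof}

\subsubsection*{Assembling the circuit}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
We first build a chain $\Phi$ of $m=2\ell$ cells with independent directions. If $m\le N$, Lemma~\ref{lem:run} gives one with $m+1$ passes.

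Otherwise, take the chain of $\ell$ cells from Lemma~\ref{lem:run}. Let $H$ be its reference matrix and $E$ the span of its directions. Join two copies of this chain, with separate free parameters, by a pass $S_\mu$. The directions of the first copy span $E$, and those of the second span $(S_\mu H)^{-1}E$. By Lemma~\ref{lem:mix} we can choose $\mu$ with $S_\mu HE\cap E=0$. All $m$ directions are then independent, and $\Phi$ has $m+3$ passes.

Let $B$ be the reference matrix of $\Phi$ and $U$ the span of its directions. Given $G\in\Sp$, we look for a circuit $W=S_\rho\Phi S_\lambda$ with $WX=GX$. We apply Proposition~\ref{prop} with
\[
X'=S_\lambda X,\qquad Z=S_\rho^{-1}GX .
\]

Condition (A) says that the column space of $Y=B^{-1}Z$ meets $U^\perp$ only in $0$. Equivalently, $S_\rho BU^\perp\cap GX\R^m=0$. The two dimensions are $2N-m$ and $m$, so Lemma~\ref{lem:mix} provides a suitable $\rho$. If $\ell=N$, then $U^\perp=0$, and the pass $S_\rho$ can be omitted.

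Now $Y$, $\xi_c$ and $\tilde u_c$ are fixed, and none of them depends on $\lambda$. For $t\le m$ let
\[
\mathcal N_t=\Big\{(X\eta,x):\ \eta=\sum_{c\le t}\eta_c\xi_c,\ \ x\in V,\ \ \eta_c+\omega(\tilde u_c,x-Y\eta)=0\text{ for all }c\le t\Big\}.
\]
The vector $x-Y\eta\in V$ determines $\eta$ linearly, and hence also $x$. So $\dim\mathcal N_t\le2N$. A nonzero solution $\eta$ of \eqref{eq:B} would give $(X\eta,S_\lambda X\eta)\in\mathcal N_t$ with $X\eta\ne0$. By Lemma~\ref{lem:mix}, one value of $\lambda$ excludes this for all $t$. Thus (B) holds, and Proposition~\ref{prop} gives $WX=GX$.

The circuit has $m+3$ passes if $m\le N$, and $m+5$ otherwise. It has $m+4$ passes if $\ell=N$.

\medskip\noindent\emph{Genericity.}
A minor is an analytic function on each of the connected manifolds $\mathrm U(N)$ and $\Sp$. It suffices to show that it does not vanish identically on $\mathrm U(N)$. Equivalently, for coordinate subspaces $E,F$ with $\dim E+\dim F=2N$, some unitary must move $E$ to a complement of $F$.

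Identify $V$ with $\C^N$. Up to separate unitaries, $E=\C^a\oplus\R^b$ and $F=\C^{a'}\oplus\R^{b'}$, where $a+b\le N$ and $a'+b'\le N$. By symmetry assume $b\geq b'$. The dimension condition gives $b=b'+2e$ and $a+a'+b'+e=N$ for an integer $e\ge0$, and then $e\le a'$. Split $\C^N$ orthogonally into the following parts:
\begin{itemize}
\item $\C^a$, which carries the complex part of $E$;
\item $b'$ copies of $\C$, each carrying $\R\subset E$ and $i\R\subset F$;
\item $e$ copies of $\C^2$, each carrying $\R^2\subset E$ and $\C\,(1,i)\subset F$;
\item $\C^{a'-e}$, which carries the rest of $F$.
\end{itemize}
This places unitary copies of $E$ and $F$ so that they meet only in $0$.
\end{proof}

\begin{remark}
For $N\ge4$ and a generic coupler, every decoupled two-mode Gaussian gate, including a swap, takes at most $7$ passes. The count in \cite{ZCJ1,ZCJ2} is $16$. For $\ell=1$, their count of $4$ is smaller than ours.
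\end{remark}

\section{Arbitrary couplers}
A dense coupler can be far from superregular. For instance, it may differ from the identity by a matrix of rank one. A linear bound still holds.

\begin{theorem}\label{th:dense}
If $S$ is dense, then $k^*(S,\ell)\le8\ell$.
\end{theorem}

\begin{proof}
We show first that for any dense coupler and any injective $2N\times m$ matrix $X'$, almost every $G\in\Sp$ has a circuit $W$ with $2m$ passes such that $WX'=GX'$.

\medskip\noindent\emph{Choosing the cells.}
Concatenate $m$ circuits of the form \eqref{eq:cell}, with vectors $a_t$ and $b$. The result is a chain with $2m$ passes. A nonzero block has a kernel of dimension at most one. So in each mode, all vectors $a$ outside finitely many lines make $Sa$ full, and likewise for $S^{-1}$. Fix a single-mode vector $b$ with $S^{-1}b$ full.

Let $F_t=(SL_tS)\cdots(SL_1S)$ with the reference layers, and let $F_0=I$. Then $u_t=F_{t-1}^{-1}a_t$. We choose the $a_t$ one at a time so that the functionals
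\[
f_t(\eta)=\omega(u_t,X'\eta)=\omega(a_t,F_{t-1}X'\eta)
\]
are independent. Given $a_1,\dots,a_{t-1}$ with $t\le m$, take $\eta\ne0$ in the common kernel of $f_1,\dots,f_{t-1}$. The vector $F_{t-1}X'\eta$ has a nonzero component in some mode. Choose $a_t$ in that mode so that $f_t(\eta)\neq0$ and $Sa_t$ is full. This excludes only finitely many lines.

\medskip\noindent\emph{Almost every target.}
Consider Proposition~\ref{prop} with $Z=GX'$. If $G$ is the reference matrix $B$, then $Y=X'$. In this case (A) holds by the choice of the $a_t$, and \eqref{eq:B} reads $\eta_c=0$, so (B) holds too.

As a function of $G$, condition (A) is the nonvanishing of a polynomial. Condition (B) is the nonvanishing of $m$ determinants, which become polynomials after multiplication by a power of the first one. None of these polynomials vanishes identically on the connected analytic manifold $\Sp$. So (A) and (B) hold for almost every $G$, which proves the claim.

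\medskip\noindent\emph{Every target.}
Let $G_0\in\Sp$ be arbitrary. Apply the claim to the coupler $S$ with the matrix $X$, and to the dense coupler $S^{-1}$ with the matrix $G_0X$. For almost every $G$, both $G$ in the first case and $GG_0^{-1}$ in the second are covered. We obtain a circuit $W$ in $S$ and a circuit $W'$ in $S^{-1}$, each with $2m$ passes, such that
\[
WX=GX=W'G_0X .
\]
The inverse of $W'$ is a circuit in $S$. Hence $(W')^{-1}W$ realizes $G_0$ with $4m=8\ell$ passes.
\end{proof}

For a general coupler, let $\Gamma(S)$ be the directed graph on the modes with an arc $j\to i$ whenever $S_{ij}\ne0$. Loops are allowed. The graph is \emph{primitive} if, for some $D\geq1$, every ordered pair of vertices is joined by a walk of length exactly $D$. The least such $D$ is its \emph{exponent}. Wielandt's theorem states that the exponent of a primitive graph on $N$ vertices is at most $(N-1)^2+1$ \cite[Section~8.5]{HJ}. We call $S$ \emph{universal} if every matrix in $\Sp$ is a circuit in $S$.

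\begin{corollary}\label{cor}
A coupler $S$ is universal if and only if $\Gamma(S)$ is primitive. If the exponent is $D$, then $k^*(S,\ell)\le8D\ell$ and
\[
D\le k^*(S,N)\le8DN\le8N\big((N-1)^2+1\big).
\]
\end{corollary}

\begin{proof}
If there is no walk of length $k$ from $j$ to $i$, then block $(i,j)$ of every circuit with $k$ passes is zero. So a dense target requires a primitive graph and at least $D$ passes.

If such a walk exists, then block $(i,j)$ is nonzero for some circuit with $k$ passes. We prove this by induction on $k$. Let $n\to i$ be the last arc of the walk, and let $W$ be a circuit with $k-1$ passes and $W_{nj}\neq0$. Then
\[
(SLW)_{ij}=\sum_{q=1}^NS_{iq}L_{qq}W_{qj}.
\]
Since $\mathrm{SL}(2,\R)$ is transitive on nonzero vectors, some $L_{nn}$ makes the term $q=n$ nonzero. The sum is then nonzero for at least one of the choices $\pm L_{nn}$.

Each block is analytic on the connected manifold $\mathcal L^{D+1}$. So for a primitive graph, almost every circuit with $D$ passes is dense. Apply Theorem~\ref{th:dense} with such a circuit as the coupler.
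\end{proof}

\section{Lower bounds}

\begin{theorem}\label{th:converse}
\begin{itemize}
\item[(i)] For every coupler $S$,
\[
k^*(S,\ell)\ \ge\ \frac{\ell(4N-2\ell+1)}{3N}-1\ >\ \frac{2\ell}{3}-1 .
\]
In fact, almost every target needs this many passes. In particular, $k^*(S,N)\ge(2N-2)/3$.
\item[(ii)] For all $\ell\le N$ there are a dense coupler and a target that acts only on the $\ell$ chosen modes and needs at least $\ell-1$ passes.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The stabilizer of $X$ in $\Sp$ is $\Sp(2N-2\ell,\R)$. So the matrices $GX$ form a manifold of dimension
\[
N(2N+1)-(N-\ell)(2N-2\ell+1)=\ell(4N-2\ell+1).
\]
The matrices $WX$ from circuits with $k$ passes form a smooth image of $\mathcal L^{k+1}$, which has dimension $3N(k+1)$. If this is the smaller number, the image has measure zero, and so do the images for fewer passes.

(ii) Take $S=T_v(1)$ with $v$ full. This coupler is dense, and $S-I$ has rank one. A circuit with $k$ passes therefore differs from the local layer $L_k\cdots L_0$ by a matrix of rank at most $k$. Let the target swap two disjoint groups of $\lfloor\ell/2\rfloor$ chosen modes. Its block from one group to the other has rank $2\lfloor\ell/2\rfloor$, while the same block of a local layer is zero. Hence $k\ge2\lfloor\ell/2\rfloor\geq\ell-1$.
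\end{proof}

\section{Conclusion}
We have shown that $k^*(S,\ell)=\Theta(\ell)$, uniformly in $N$, for every dense coupler. The upper bound replaces the earlier $4^\ell$ by $2\ell+5$ for almost every coupler. For $N$-mode targets, this is asymptotically within a factor of three of the optimum.

\subsection*{\it Observations}
\begin{enumerate}
\item The inverse of the coupler is never applied. Taking the target $S^{-1}$ in Theorem~\ref{th:generic} shows that a known generic coupler can be inverted exactly with $2N+4$ forward passes.

\item The limit $s\to0$ is only a device of the proof. Every sufficiently small $s\neq0$ gives an exact circuit with finite parameters. The map $\theta\mapsto s\Psi(s,\theta)$ in \eqref{eq:fix} is then a contraction near $0$, so the layers can be found by iterating it.

\item The shears are strong, and we prove no bound on the squeezing or on the sensitivity to loss and calibration errors. At a fixed number of passes, no squeezing bound can hold uniformly in $S$. With bounded local layers, circuits in a coupler close to the identity stay close to local layers.

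\item For $\ell<N$, Theorem~\ref{th:converse}(i) concerns all prescribed actions on the $\ell$ modes, including those that spread them over the other modes. For decoupled gates alone, part (ii) shows that linear growth is necessary in the worst case over dense couplers. We do not claim this for a generic coupler when $\ell$ is much smaller than $N$.
\end{enumerate}

The exact leading constant for $\ell=N$, which lies between $2/3$ and $2$ for generic couplers, remains open. So does the tradeoff between the number of passes and the amount of squeezing.

\end{document}
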